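\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\sE}{\mathsf{E}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}

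\title{Spinor coordinates of Gorenstein ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The resolution of a Gorenstein ideal of codimension four carries a pure spinor, whose coordinates were introduced by Reid as an analogue of the Pfaffians in codimension three. We prove that these spinor coordinates always lie in the ideal. We also show that they need not exist. Over a complete normal Gorenstein ring with algebraically closed residue field of characteristic not $2$, every $2$-torsion line bundle on the punctured spectrum is the obstruction attached to some Gorenstein ideal of finite projective dimension. Both results hold in every codimension divisible by four.
\end{abstract}

Let $R$ be a commutative ring.

\begin{definition}\label{def:self-dual}
A \emph{self-dual complex} is a bounded complex $(E,\partial)$ of finite free $R$-modules with perfect pairings $E_i\times E_{-i}\to R$ satisfying
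\[
\langle x,y\rangle=\langle y,x\rangle,\qquad \langle \partial x,y\rangle=\langle x,\partial y\rangle,
\]
together with a quadratic form on $E_0$ whose polar form is the given pairing. It is a \emph{self-dual resolution of $M$ of length $2n$}, where $n\geq 1$, if its only homology is the module $M$ in degree $-n$.
\end{definition}

Suppose that $R$ is Noetherian and local, and that $2\in R^{\times}$. A \emph{Gorenstein ideal} of grade $d$ is a perfect ideal $I$ of grade $d$ with $\Ext^d(R/I,R)\simeq R/I$. If $4\mid d$, the minimal resolution of $R/I$ is, after a shift, a self-dual resolution $E$ \cite[Theorem 1.5]{BE77}. Assume that $E_0=V\oplus V^{\vee}$ is hyperbolic, which is automatic when $R$ is strictly henselian. The Clifford algebra $\Cl(E_0)$ acts on $S=\bigwedge^{\bullet}V$. On $U=\Spec R\setminus V(I)$, the image $L$ of $\partial:E_1\to E_0$ is a Lagrangian subbundle.

\begin{definition}\label{def:spinor}
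The \emph{spinor line} $\cS(I)\subseteq S\otimes\cO_U$ is the line bundle of spinors annihilated by $L$. If it is trivial, then it has a generator $\sigma\in \Gamma(U,S\otimes \cO_U)=S$, unique up to a unit. The coordinates of $\sigma$ are the \emph{spinor coordinates} of $I$.
\end{definition}

In grade three, the square roots of the principal minors of the middle matrix are Pfaffians. They exist over every local ring and they generate the ideal. This paper settles the corresponding two points for spinors.

\begin{question}\label{que:main}
Do the spinor coordinates of $I$ lie in $I$? Do they exist when $R$ is not factorial?
\end{question}

The answer to the first part is yes, because each coordinate of $\sigma$ comes with an explicit homotopy. The answer to the second part is no in general. To see this, we show that the spinor line depends only on a Witt class, and that Gorenstein quotient rings realize enough Witt classes.

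\tableofcontents

\section{Introduction}

\subsection{Main Results}

Reid \cite{Reid} introduced spinor coordinates for homogeneous Gorenstein ideals of codimension four in a polynomial ring, as part of his general structure theorem for these ideals. Celikbas--Laxmi--Weyman \cite{CLW} studied them over regular rings and used them to produce ideals with seven generators that are not specializations of the Kustin--Miller model. They are computed for further families in \cite{Laxmi}, and they enter the structure theory of ideals with few generators in \cite{CGNW}.

The structure theorems of Buchsbaum--Eisenbud \cite{BE74} imply that the spinor coordinates generate an ideal with the same radical as $I$. In the computed examples they lie in $I$, and some of them are often minimal generators. We know of no earlier proof of the containment in general. Our first result gives it for all self-dual resolutions, with no hypothesis on the ring or on its characteristic.

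\begin{theorem}\label{thm:containment}
Let $E$ be a self-dual resolution of a module $M$ over a commutative ring $R$. Let $S$ be a $\Cl(E_0)$-module that is finite projective over $R$. If $\sigma\in S$ is annihilated by $\partial(E_1)$, then
\[
\sigma\in \Ann(M)\cdot S .
\]
In particular, the spinor coordinates of a Gorenstein ideal $I$ lie in $I$.
\end{theorem}

Reid showed that the largest nonzero minors of the first syzygy matrix lie in the product of $I$ with the square of the ideal of spinor coordinates. We can now bound them in terms of $I$ alone.

\begin{corollary}\label{cor:minors}
Let $R$ be a regular local ring with $2\in R^\times$, and let $I$ be a Gorenstein ideal of codimension four with $r+1$ minimal generators. Then the $r\times r$ minors of its first syzygy matrix lie in $I^3$.
\end{corollary}

Both statements are sharp. For a complete intersection of codimension four, the spinor coordinates generate $I$ and the minors generate $I^3$.

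\paragraph{Existence of spinor coordinates.}
Guerrieri--Chmiel--Ni--Weyman \cite[Remark 4.2]{GCNW} observed that spinor coordinates exist whenever $R$ is factorial, since then $\Pic(U)=0$. In general the square of $\cS(I)$ is trivial. One might expect the finite free resolution to trivialize $\cS(I)$ as well, as it does the determinant of every syzygy bundle. Our second result says that it imposes no further condition at all.

\begin{theorem}\label{thm:existence}
Let $(R,\fm,k)$ be a complete normal Gorenstein local ring whose dimension $d$ is a positive multiple of four. Assume that $k$ is algebraically closed of characteristic not $2$, and let $U=\Spec R\setminus\{\fm\}$. For every line bundle $\cM$ on $U$ with $\cM^{\otimes2}\simeq\cO_U$, there is an $\fm$-primary Gorenstein ideal $I$ with $\cS(I)\simeq\cM$.

Consequently, every $\fm$-primary Gorenstein ideal has spinor coordinates if and only if $\Pic(U)$ has no element of order two.
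\end{theorem}

Recall that our Gorenstein ideals have finite projective dimension by definition.

\begin{corollary}\label{cor:example}
The ring $R=\bC[[x_1,\dots,x_4]]^{\{\pm1\}}$ has a Gorenstein ideal $I$ of grade four that admits no spinor coordinates. This ideal is not of the form $I_0R$ for any local homomorphism $R_0\to R$ from a regular local ring and any Gorenstein ideal $I_0\subset R_0$ of grade four.
\end{corollary}

By contrast, every Gorenstein ideal of grade three is extended from a generic Pfaffian ideal in a regular ring \cite{BE77}.

\subsection{Further Directions}

\paragraph{Small examples.}
Our proof of Theorem \ref{thm:existence} does not give equations for $I$ or a useful bound on its number of generators. We do not know the least number of generators of an ideal as in Corollary \ref{cor:example}.

\paragraph{Characteristic $2$.}
The proof of Theorem \ref{thm:existence} symmetrizes homotopies and diagonalizes forms. It therefore does not cover residue characteristic $2$.

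\paragraph{Higher powers.}
For a complete intersection of grade $d$, the spinor coordinates lie in $I^e$ with $e=\frac12\binom{d-2}{d/2-1}$. We do not know whether this holds for all Gorenstein ideals when $d\geq 8$.

\subsection{Sketch of the construction}

We outline the proof of Theorem \ref{thm:existence} and indicate where its ingredients come from.

\paragraph{Invariance.}
The spinor line is defined for any self-dual complex that is exact on $U$. It is unchanged by algebraic surgery in the sense of Ranicki \cite{Ranicki}, because a surgery deforms over $\bA^1$ to the addition of a hyperbolic complex. Deformations of self-dual complexes over $\bA^1$ are used to prove independence of choices by Oh--Thomas \cite{OT}, and by Kuhn \cite{Kuhn} in his construction of spin structures on perfect complexes. We prove the version needed here directly in \S\ref{sec:invariant}.

\paragraph{From line bundles to modules.}
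It is easy to write down a Lagrangian bundle with spinor line $\cM$. Its class in $K_0(U)$ is trivial, so it extends to a perfect complex over $R$ by a theorem of Thomason--Trobaugh \cite{TT}. Roberts--Srinivas \cite{RS} used that theorem to construct modules of finite length and finite projective dimension. We obtain a self-dual complex, and surgery concentrates its homology in one degree. This step is a form of d\'evissage for Witt groups, cf.\ \cite{MS}.

\paragraph{From modules to ideals.}
The resulting module has a symmetric form, but it need not be cyclic. We realize its Gram matrix as a Schur complement in a catalecticant matrix. The corresponding Gorenstein quotient of $R$ has the module as an isotropic subquotient, up to a summand with trivial spinor line.

\subsection{Notation and Conventions}

Complexes are graded homologically. The dual of a complex $K$ has terms $(K^\vee)_i=(K_{-i})^\vee$ and the transposed differential, without signs, as in \cite{OT,Kuhn}. In a Clifford algebra, $uv+vu=\langle u,v\rangle$.

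In \S\S\ref{sec:invariant} and \ref{sec:realize}, the ring $R$ and the scheme $U$ are as in Theorem \ref{thm:existence}. There, a complex is \emph{supported at $\fm$} if it is a bounded complex of finite free modules that is exact on $U$. We write $\sE=H^d_\fm(R)$ for the injective hull of $k$. For a module $M$ of finite length we put
\[
M^*=\Hom(M,\sE)=\Ext^d(M,R).
\]
If $M$ has finite projective dimension, then so does $M^*$. We will use that every unit of $R$ is a square, that $\Gamma(U,\cO_U)=R$, and that $\Pic(U\times\bA^1)=\Pic(U)$ since $U$ is normal.

\section{Spinor coordinates and annihilators}

\subsection{The spinor line}

Let $X$ be a scheme over $\mathbb Z[1/2]$. Let $V=\cO_X^r$, $Q=V\oplus V^\vee$ and $S=\bigwedge^\bullet V$, with $V$ acting by exterior multiplication and $V^\vee$ by contraction. For a Lagrangian subbundle $L\subset Q$, write $S^L$ for the subsheaf annihilated by $L$. We recall the basic facts about pure spinors \cite[Chapter III]{Chevalley}. They can be checked Zariski-locally, where $L$ is a translate of $V$ under the orthogonal group.

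\begin{lemma}\label{lem:pure}
\begin{enumerate}[label=\roman*)]
\item The sheaf $S^L$ is a line subbundle of $S$.
\item There is a quadratic map $S\to\bigwedge^rQ$ with constant coefficients, independent of $L$, which induces an isomorphism $(S^L)^{\otimes2}\simeq\det L$.
\item For orthogonal sums, $(S\otimes S')^{L\oplus L'}\simeq S^L\otimes S'^{L'}$.
\item If $A\subseteq V$ is a subbundle with annihilator $A^\perp\subseteq V^\vee$, then $S^{A\oplus A^\perp}=\det A$.
\end{enumerate}
\end{lemma}

Over a local ring, the isomorphism $\Cl(Q)\simeq\operatorname{End}(S)$ shows that the Clifford module $S$ does not depend on the hyperbolic decomposition, up to isomorphism.

Let $E$ be a self-dual complex with $E_0$ hyperbolic, and let $U$ be an open set on which $E$ is exact. On $U$ we have
\[
L:=\partial(E_1)=\ker(\partial:E_0\to E_{-1})=L^\perp .
\]
We define $\cS(E)=S^L\in\Pic(U)$. The terms $E_i$ with $i\geq1$ form a finite resolution of $L$ by trivial bundles, so $\det L$ is trivial. Hence
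\begin{equation}\label{eq:additive}
\cS(E)^{\otimes 2}\simeq\cO_U,\qquad \cS(E\oplus E')\simeq\cS(E)\otimes\cS(E').
\end{equation}

\subsection{A homotopy from a spinor}

\begin{proof}[Proof of Theorem \ref{thm:containment}]
Let $2n$ be the length of $E$. Fix $\lambda\in S^\vee$ and put $c=\lambda(\sigma)$. Since $S$ is finite projective, it suffices to show that $cM=0$.

Define an endomorphism $T$ of $E_0$ by
\[
\langle Tu,v\rangle=\lambda(u\cdot v\cdot\sigma).
\]
The Clifford relation gives
\begin{equation}\label{eq:T}
\langle Tu,v\rangle+\langle u,Tv\rangle=c\,\langle u,v\rangle .
\end{equation}
For $w\in E_1$ we have $\partial w\cdot\sigma=0$, and therefore
$\langle\partial Tu,w\rangle=\langle Tu,\partial w\rangle=0$.
Thus $\partial T=0$. Since $E$ is exact in degree $0$ and $E_0$ is free, there is a map $h:E_0\to E_1$ with $T=\partial h$. Let $h^\vee:E_{-1}\to E_0$ be its adjoint. Then $h^\vee\partial$ is the adjoint of $T$, and \eqref{eq:T} becomes
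\[
c\cdot\id_{E_0}=\partial h+h^\vee\partial .
\]

Let $N$ be any $R$-module. If $\varphi:E_0\to N$ satisfies $\varphi\partial=0$, then $c\varphi=(\varphi h^\vee)\partial$. So $c$ annihilates
\[
H^0\Hom(E,N)=\Ext^n(M,N).
\]
Taking for $N$ an $n$-th cosyzygy of $R$, we see that $c$ annihilates $\Ext^{2n}(M,R)$. This module is $H_{-n}(E^\vee)\simeq H_{-n}(E)=M$.

For the last assertion, let $\sigma\in S$ generate $\cS(I)$. It is annihilated by $\partial(E_1)$ on $U$, and hence over $R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:minors}]
By faithful flatness we may assume that $R$ is strictly henselian. Then $E_0$ is hyperbolic and $\Pic(U)=0$, so $\cS(I)$ has a generator $\sigma$. On $U$ there is an exact sequence
\[
0\to\cO_U\xrightarrow{f}E_1\xrightarrow{\partial}L\to0,
\]
where the entries $f_i$ of $f$ generate $I$. It follows that the image of the $i$-th basis vector of $\bigwedge^rE_1$ under $\bigwedge^r\partial$ is $\pm f_i\,\ell$, for a single generator $\ell$ of $\det L\subset\bigwedge^rE_0$. By Lemma \ref{lem:pure} ii), the coordinates of $\ell$ are quadratic forms in the coordinates of $\sigma$, up to a unit of $\Gamma(U,\cO_U)=R$. They lie in $I^2$ by Theorem \ref{thm:containment}. So the $r\times r$ minors of $\partial:E_1\to E_0$ lie in $I^3$. The first syzygy matrix is the transpose of this map.
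\end{proof}

\section{The spinor line as an invariant}\label{sec:invariant}

From now on $R$ is as in Theorem \ref{thm:existence}. If $E$ is a self-dual complex supported at $\fm$, then $E_0$ has even rank, and so it is hyperbolic. Thus $\cS(E)\in\Pic(U)$ is defined.

\subsection{Surgery}

\begin{construction}\label{constr:surgery}
Let $E$ be a self-dual complex and $K$ a complex, both supported at $\fm$. Let $u:K\to E$ be a chain map such that $u^\vee u:K\to K^\vee$ is null-homotopic. A null-homotopy is a collection of pairings $h:K_i\times K_{-i-1}\to R$ with
\begin{equation}\label{eq:h}
\langle ua,ua'\rangle=h(\partial a,a')+h(a,\partial a').
\end{equation}
After averaging, we may assume that $h$ is symmetric. Put
\[
E'_i=K_{i-1}\oplus E_i\oplus(K_{-i-1})^\vee,
\]
with differential
\[
\partial'(a,e,f)=\bigl(-\partial a,\ ua+\partial e,\ h(a,-)+u^\vee e-f\circ\partial\bigr).
\]
Equation \eqref{eq:h} says that $\partial'^2=0$. Give $E'$ the pairing $f(a')+f'(a)+\langle e,e'\rangle$. For $x=(a,e,f)$ and $x'=(a',e',f')$, one finds
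\[
\langle\partial'x,x'\rangle=\langle\partial e,e'\rangle+\langle ua,e'\rangle+\langle e,ua'\rangle+h(a,a')-f(\partial a')-f'(\partial a).
\]
This is symmetric in $x$ and $x'$, so $E'$ is self-dual. We say that it is obtained from $E$ by \emph{surgery on $u$}.

The third summands form a subcomplex, which is $K^\vee$ with degrees lowered by one and the sign of the differential changed. The quotient is the cone of $u$. In particular, $E'$ is supported at $\fm$.
\end{construction}

\begin{lemma}\label{lem:surgery}
In Construction \ref{constr:surgery}, we have $\cS(E')\simeq\cS(E)$.
\end{lemma}

\begin{proof}
Apply the construction over $R[t]$ to the pair $(tu,t^2h)$. This gives a self-dual complex that is exact on $U\times\bA^1$ and whose middle quadratic form does not depend on $t$. Its spinor line lies in $\Pic(U\times\bA^1)=\Pic(U)$, so it has the same restriction to $t=0$ and to $t=1$.

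At $t=1$ we get $\cS(E')$. At $t=0$ the complex is the orthogonal sum of $E$ and a complex with middle term $K_{-1}\oplus K_{-1}^\vee$. The Lagrangian of the latter is $Z\oplus Z^\perp$, where $Z=\partial(K_0)$. Its spinor line is $\det Z$ by Lemma \ref{lem:pure} iv). This is trivial, since $Z$ has a finite resolution by trivial bundles on $U$. We conclude by \eqref{eq:additive}.
\end{proof}

\subsection{Symmetric modules}

\begin{definition}
A \emph{symmetric module} is a module $M$ of finite length and finite projective dimension, with a symmetric bilinear form $b:M\times M\to\sE$ that induces an isomorphism $M\simeq M^*$.
\end{definition}

Let $E$ be a complex whose only homology is a finite length module $M$ in degree $-d/2$. Homotopy classes of maps $E\to E^\vee$ correspond to maps $M\to\Ext^d(M,R)=M^*$, that is, to bilinear forms on $M$. Transposition of maps corresponds to transposition of forms, up to a sign that depends only on $d$. The Koszul complex on a system of parameters shows that this sign is $+1$, because the wedge pairing on $\bigwedge^{d/2}R^d$ is symmetric.

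A self-dual resolution of length $d$ that is supported at $\fm$ therefore determines a symmetric module. Every symmetric module $(M,b)$ arises in this way. Indeed, let $E$ be the shifted minimal resolution of $M$, lift $b$ to a map $E\to E^\vee$, and average this map with its transpose. The result is a quasi-isomorphism of minimal complexes, hence an isomorphism.

\begin{proposition}\label{prop:witt}
Let $(M,b)$ be a symmetric module.
\begin{enumerate}[label=\roman*)]
\item The line bundle $\cS(M):=\cS(E)$ does not depend on the self-dual resolution $E$ representing $(M,b)$. It takes orthogonal sums to tensor products.
\item Let $N\subseteq M$ be a submodule of finite projective dimension with $N\subseteq N^\perp$. Then $N^\perp/N$ is a symmetric module, and $\cS(N^\perp/N)\simeq\cS(M)$.
\item Let $J$ be generated by a system of parameters. If $M$ is a free $R/J$-module, then $\cS(M)$ is trivial.
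\end{enumerate}
\end{proposition}

\begin{proof}
We first show that $\cS(E)$ is trivial if $M$ has a submodule $N=N^\perp$ of finite projective dimension. Let $K$ be a finite free resolution of $N$, shifted so that its homology is in degree $-d/2$. Lift the inclusion $N\subseteq M$ to $u:K\to E$. The map $u^\vee u$ corresponds to $b|_N=0$, so it is null-homotopic and we can do surgery on $u$. The homology of the resulting complex $E'$ is that of the sequence $0\to N\to M\to N^*\to0$, which is exact. So $E'$ is exact over $R$, and its spinor line extends to $\Spec R$. It is therefore trivial, and Lemma \ref{lem:surgery} proves the claim.

Write $\overline E$ and $\overline M$ for the same objects with the forms negated. Since $-1$ is a square, $\overline E\simeq E$.

For i), let $E''$ be a second representative. The diagonal in $M\oplus\overline M$ is its own orthogonal complement. By the claim, $\cS(E\oplus\overline{E''})$ is trivial, and both assertions follow from \eqref{eq:additive}.

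For ii), the sequence $0\to N^\perp\to M\to N^*\to0$ shows that $N^\perp$, and hence $N^\perp/N$, has finite projective dimension. The diagonal copy of $N^\perp$ in $M\oplus\overline{N^\perp/N}$ is its own orthogonal complement, so the claim applies again.

For iii), the form takes values in $\Ann_\sE(J)\simeq R/J$ and is unimodular over $R/J$. It can be diagonalized, and all units are squares. So we may assume that $M=R/J$ and that $E$ is the Koszul complex. This is pulled back from $\bA^d$ over $\mathbb Z[1/2]$, where its middle term is hyperbolic. Its spinor line is thus pulled back from $\bA^d\setminus\{0\}$, which has trivial Picard group.
\end{proof}

For an $\fm$-primary Gorenstein ideal $I$, any two nondegenerate forms on $R/I$ differ by a unit, and so are isometric. Hence $\cS(I)=\cS(R/I)$ is well defined.

\section{Realizing spinor lines}\label{sec:realize}

Fix a system of parameters $x_1,\dots,x_d$. Let $K(N)$ be the Koszul complex on $x_1^N,\dots,x_d^N$, in degrees $0,\dots,d$. For $N'\geq N$, there is a map $K(N')\to K(N)$ which is the identity in degree $0$ and sends $e_j$ to $x_j^{N'-N}e_j$ in degree $1$. The colimit of the complexes $K(N)^\vee$ computes local cohomology. Together with the exact sequence
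\[
H_i(\mathbf R\Gamma_\fm P)\to H_i(P)\to H^{-i}(U,P),
\]
this gives the following fact.

\begin{lemma}\label{lem:koszul}
Let $P$ be a bounded complex of finite free modules such that $H_i(P)\to H^{-i}(U,P)$ is zero. Then there is a chain map $K\to P$ that is surjective on $H_i$, where $K$ is a finite sum of copies of some $K(N)$, shifted to start in degree $i$.
\end{lemma}

\subsection{Realization by a complex}

\begin{proposition}\label{prop:complex}
Let $\cM$ be a line bundle on $U$ with $\cM^{\otimes2}\simeq\cO_U$. There is a self-dual complex $E$ supported at $\fm$ with $\cS(E)\simeq\cM$.
\end{proposition}

\begin{proof}
Since $U$ is quasi-affine, $\cM^{-1}$ is generated by finitely many global sections. These embed $\cM$ as a subbundle of $\cO_U^r$. Let $Q=R^r\oplus(R^r)^\vee$, and consider the Lagrangian
\[
L=\cM\oplus\cM^\perp\subset Q|_U .
\]
Its spinor line is $\cM$, by Lemma \ref{lem:pure} iv). In $K_0(U)$ we have
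\[
[L]=[\cM]+r[\cO_U]-[\cM^{-1}]=r[\cO_U].
\]
A perfect complex on $U$ extends to a perfect complex on $\Spec R$ if and only if its class in $K_0(U)$ extends \cite[Key Proposition 5.2.2]{TT}. So there is a bounded complex $P$ of finite free modules with $P|_U\simeq L$ in the derived category.

We arrange that $P$ has no homology in negative degrees. Suppose that its lowest homology is in degree $i<0$. Then $H_i(P)$ has finite length, so it is annihilated by $x_1^N,\dots,x_d^N$ for some $N$. Let $T$ be the complex
\[
K(N)_d\to\dots\to K(N)_1
\]
in degrees $d-1,\dots,0$. Its natural map to $R$ is a quasi-isomorphism on $U$. The complex $P'=P\otimes T$ has no homology in degrees less than $i$, and the map
\[
H_i(P')=H_i(P)\otimes(x_1^N,\dots,x_d^N)\longrightarrow H_i(P)
\]
is zero. Since $P'|_U\simeq P|_U$, the map $H_i(P')\to H^{-i}(U,P')$ is zero as well. Choose $K\to P'$ as in Lemma \ref{lem:koszul}. Its cone has homology only in degrees greater than $i$, and it still restricts to $L$ on $U$. Repeating this step finitely often and passing to a minimal complex, we may assume that $P_j=0$ for $j<0$.

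Now $P|_U$ is a resolution of $L$. The map $P_0|_U\to L\subset Q|_U$ extends to $P_0\to Q$, because $\Gamma(U,\cO_U)=R$. Consider
\[
E=\bigl[\ \cdots\to P_1\to P_0\to Q\to P_0^\vee\to P_1^\vee\to\cdots\ \bigr],
\]
with $Q$ in degree $0$. On $U$ this is an exact complex, since $L=L^\perp$. It is therefore a complex over $R$. It is self-dual, and $\cS(E)=S^L\simeq\cM$.
\end{proof}

\subsection{Realization by a module}

\begin{proposition}\label{prop:module}
Let $E$ be a self-dual complex supported at $\fm$. There is a symmetric module $M$ with $\cS(M)\simeq\cS(E)$.
\end{proposition}

\begin{proof}
By local duality,
\begin{equation}\label{eq:duality}
H_j(E)\simeq H_j(E^\vee)\simeq H_{-j-d}(E)^* .
\end{equation}
Suppose that the lowest homology of $E$ is in degree $-n$, with $n>d/2$. By Lemma \ref{lem:koszul}, there is a map $u:K\to E$ that is surjective on $H_{-n}$, where $K$ is a shifted sum of copies of $K(N)$.

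The complex $K^\vee$ has a single homology module $X$. It sits in degree $n-d$ and is annihilated by the $x_j^N$. The homotopy class of $u^\vee u$ is thus represented by a map $K_{n-d}\to X$. The term $K_{n-d}$ has Koszul degree $2n-d>0$. In positive Koszul degrees, the map $K(2N)\to K(N)$ has entries in $(x_1^N,\dots,x_d^N)$. Hence, after precomposing $u$ with this map, we may assume that $u^\vee u$ is null-homotopic. The new map is still surjective on $H_{-n}$.

Let $E'$ be obtained by surgery on $u$. The cone of $u$ has homology only in degrees greater than $-n$. The subcomplex of $E'$ given by $K^\vee$ has homology only in degree $n-d-1$, and $n-d-1>-n$ because $n\geq d/2+1$. So $E'$ has homology only in degrees greater than $-n$. By Lemma \ref{lem:surgery}, it has the same spinor line as $E$.

By induction, we may assume that $E$ has no homology in degrees less than $-d/2$. By \eqref{eq:duality}, its homology is then concentrated in degree $-d/2$. So $E$ is a self-dual resolution of a symmetric module.
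\end{proof}

\subsection{Realization by an ideal}

The following lemma says that any small symmetric matrix occurs inside a catalecticant matrix that is otherwise as nondegenerate as possible.

\begin{lemma}\label{lem:catalecticant}
Let $(B,\mathfrak n)$ be an Artinian local ring with infinite residue field. Let $\Sigma=\bigoplus_i\Sigma_i$ be a polynomial ring over $B$ in $d\geq3$ variables, and let $G$ be a symmetric $n\times n$ matrix with entries in $\mathfrak n$, where $n\geq 1$. Then there are an integer $t\geq 1$ and a $B$-linear map $\lambda:\Sigma_{2t}\to B$ with the following properties.
\begin{enumerate}[label=\roman*)]
\item For $i<t$, the map $\Sigma_i\to\Sigma_{2t-i}^\vee$ given by the pairing $\lambda(fg)$ is injective.
\item The form $\lambda(fg)$ on $\Sigma_t$ is the orthogonal sum of a unimodular form and the form with Gram matrix $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
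Identify $\Sigma_i$ with the polynomials of degree at most $i$ in $z_1,\dots,z_{d-1}$. Put $t=2^n$, and choose $c_0,\dots,c_t\in B$ with distinct residues. For a multi-index $\alpha$ with $|\alpha|\leq t$, define a point and a polynomial by
\[
p_\alpha=(c_{\alpha_1},\dots,c_{\alpha_{d-1}}),\qquad \nu_\alpha=\prod_{l}\ \prod_{j<\alpha_l}(z_l-c_j).
\]
The $\nu_\alpha$ with $|\alpha|\leq i$ form a basis of $\Sigma_i$, for $i\leq t$. Moreover, $\nu_\alpha(p_\alpha)$ is a unit, and $\nu_\alpha(p_\beta)=0$ unless $\alpha\leq\beta$ componentwise. Let
\[
\mathcal A=\{(2^j,\,t-2^j,\,0,\dots,0)\mid 1\leq j\leq n\},\qquad
Y=\{\alpha\mid |\alpha|\leq t\}\setminus\mathcal A,
\]
and put $\lambda_0(f)=\sum_{\beta\in Y}f(p_\beta)$.

Write $\Sigma_t=W\oplus W'$, where $W$ is spanned by the $\nu_\alpha$ with $\alpha\in Y$ and $W'$ by those with $\alpha\in\mathcal A$. Evaluation at the points indexed by $Y$ is triangular on $W$, and gives an isomorphism $W\simeq B^Y$. It vanishes on $W'$, since the elements of $\mathcal A$ are maximal. Hence the form $\lambda_0(fg)$ is unimodular on $W$ and has $W'$ in its radical.

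Let $\lambda\equiv\lambda_0\bmod\mathfrak n$. The form $\lambda(fg)$ is still unimodular on $W$. For $i<t$, the module $\Sigma_i$ is a direct summand of $W$, and $W\subseteq\Sigma_{2t-i}$. This proves i) for every such $\lambda$.

The orthogonal complement of $W$ in $\Sigma_t$ projects isomorphically to $W'$. Its Gram matrix is the Schur complement
\[
\Gamma(\lambda)=\lambda|_{W'\times W'}-C^{T}H^{-1}C,\qquad H=\lambda|_{W\times W},\quad C=\lambda|_{W\times W'} .
\]
We regard $\Gamma$ as a morphism of smooth $B$-schemes, from an open subset of the affine space $\Sigma_{2t}^\vee$ to the space of symmetric matrices. At $\lambda_0$ both $\Gamma$ and $C$ vanish, so the differential of $\Gamma$ there is
\[
\delta\mapsto\bigl(\delta(\nu_\alpha\nu_\beta)\bigr)_{\alpha,\beta\in\mathcal A}.
\]
The product $\nu_\alpha\nu_\beta$ has leading form $z^{\alpha+\beta}$. The sums $2^i+2^j$ with $i\leq j$ are distinct, so these products are linearly independent modulo $\mathfrak n$. Thus the differential is surjective, and $\Gamma$ is smooth at $\lambda_0$. Since $G\equiv0\bmod\mathfrak n$ and $\mathfrak n$ is nilpotent, there is $\lambda\equiv\lambda_0$ with $\Gamma(\lambda)=G$. This proves ii).
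\end{proof}

\begin{proposition}\label{prop:ideal}
For every symmetric module $(M,b)$, there is an $\fm$-primary Gorenstein ideal $I$ with $\cS(I)\simeq\cS(M)$.
\end{proposition}

\begin{proof}
If $M=0$, take a complete intersection. Otherwise, choose an ideal $J$ generated by a system of parameters and strictly contained in $\Ann(M)$. Put $B=R/J$ and identify $B$ with $\Ann_\sE(J)$. The form $b$ takes values in the proper submodule $\Ann_\sE(\Ann M)$ of $B$, hence in the maximal ideal of $B$. Let $G$ be the Gram matrix of a set of $n$ generators of $M$. As $b$ is nondegenerate, $M=B^n/\ker G$.

The ring $\Sigma=\bigoplus_iJ^i/J^{i+1}$ is a polynomial ring over $B$ in $d$ variables. Choose $t$ and
\[
\lambda:J^{2t}/J^{2t+1}\to B\subset\sE
\]
as in Lemma \ref{lem:catalecticant}. Since $\sE$ is injective, $\lambda$ extends to an $R$-linear map $\Lambda:R\to\sE$ that vanishes on $J^{2t+1}$. Let
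\[
I=\ker\Lambda,\qquad A=R/I .
\]
The form $(r,s)\mapsto\Lambda(rs)$ embeds $A$ in $A^*$. The two modules have the same length, so the form is nondegenerate and $A$ is an Artinian Gorenstein ring.

Put $N=J^{t+1}A$. We claim that
\begin{equation}\label{eq:perp}
\{r\in R\mid\Lambda(rJ^{t+1})=0\}=J^t .
\end{equation}
The right side is contained in the left, because $\Lambda(J^{2t+1})=0$. Conversely, let $r\in J^i\setminus J^{i+1}$ with $i<t$. By Lemma \ref{lem:catalecticant} i), we have $\Lambda(rJ^{2t-i})\neq0$. Since $J^{2t-i}\subseteq J^{t+1}$, this proves \eqref{eq:perp}.

It follows that $I\subseteq J^t$ and $N\subseteq N^\perp=J^tA$. Hence
\[
A/N^\perp=R/J^t,\qquad N\simeq(R/J^t)^* .
\]
Both modules have finite projective dimension, because $J$ is generated by a regular sequence.

The surjection $\Sigma_t\to N^\perp/N$ respects the forms, and the form on its target is nondegenerate. So $N^\perp/N$ is the quotient of $\Sigma_t$ by its radical. By Lemma \ref{lem:catalecticant} ii), it is an orthogonal sum
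\[
N^\perp/N\simeq W\perp M,
\]
where $W$ is free over $B$. Thus all three layers of the filtration $0\subseteq N\subseteq N^\perp\subseteq A$ have finite projective dimension, and so does $A$. Therefore $I$ is a Gorenstein ideal. Finally, Proposition \ref{prop:witt} gives
\[
\cS(I)\simeq\cS(N^\perp/N)\simeq\cS(W)\otimes\cS(M)\simeq\cS(M). \qedhere
\]
\end{proof}

\subsection{The existence criterion}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Apply Propositions \ref{prop:complex}, \ref{prop:module} and \ref{prop:ideal} in turn. This produces an $\fm$-primary Gorenstein ideal with spinor line $\cM$. By \eqref{eq:additive} every spinor line has trivial square, so the last assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:example}]
The ring $R$ is complete and normal. It is Gorenstein because $-1\in\mathrm{SL}_4(\bC)$. The odd power series form a reflexive $R$-module of rank one that needs four generators. On $U$ this module is a nontrivial line bundle $\cM$ with trivial square. Theorem \ref{thm:existence} gives a Gorenstein ideal $I$ with $\cS(I)\simeq\cM$, and such an ideal has no spinor coordinates.

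Suppose that $I=I_0R$ as in the statement. Since $R$ is strictly henselian, we may replace $R_0$ by its strict henselization, which is still regular. The ideal $I_0$ is perfect and $I$ has the same grade. So a self-dual resolution of $R_0/I_0$ remains a resolution after tensoring with $R$. Hence $\cS(I)$ is pulled back from $\Spec R_0\setminus V(I_0)$. That scheme has trivial Picard group, which is a contradiction.
\end{proof}

\end{document}
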